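\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\gamma}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\CAT}{{\rm CAT(0)}}
\newcommand{\CA}{{\rm CAT(-1)}}

\title[Cross-ratio rigidity of cube complexes]{A short proof of cross-ratio rigidity for $\CAT$ cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beyrer, Fioravanti and Incerti-Medici proved that a $\CAT$ cube complex without extremal vertices can be recovered from the cross ratio on its Roller boundary. We give a short proof of their theorem by pairing up vertices that induce the same Gromov products at infinity. No assumption is made on dimension, local finiteness or group actions.
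\end{abstract}

\maketitle

\section{Introduction.}

The boundary of a negatively curved space carries a \emph{cross ratio}, and one would like to know when a boundary map preserving it comes from an isometry. Positive answers are known for rank-one symmetric spaces \cite{Bourdon96} and for trees \cite{BS}. For a $\CAT$ cube complex $X$, Beyrer, Fioravanti and Incerti-Medici defined a cross ratio on the \emph{Roller boundary} $\partial X$ by counting hyperplanes, and they obtained the following result \cite{BFI}. The purpose of this paper is to give it a simpler proof.

\begin{thm*}
Suppose that the $\CAT$ cube complexes $X$ and $Y$ have no extremal vertices and that neither is isomorphic to $\R$. If a bijection $f\colon\partial X\to\partial Y$ preserves the cross ratio, then there is exactly one cubical isomorphism $F\colon X\to Y$ that induces $f$.
\end{thm*}

The terminology is recalled in Definitions~\ref{extremal} and~\ref{moebius}. The complexes may be infinite dimensional and locally infinite. Under additional hypotheses, including group actions, Beyrer and Fioravanti have proved versions for maps defined on only part of the boundary \cite{BF1,BF2}.

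The proof in \cite{BFI} writes a vertex as the median of three boundary points, two of which are \emph{opposite}. It shows that $f$ preserves such triples and expresses the distance between two medians by cross ratios. Vertices of degree two are not medians of this kind, so the resulting map must then be extended over segments and over rays. A final argument, involving a limit and three cases, identifies the boundary map of $F$ with $f$. All of these steps turn out to be avoidable.

\medskip
Here is our strategy. Say that vertices $v\in X$ and $v'\in Y$ \emph{match} if they have the same Gromov products:
\[(z\cdot w)_v=(f(z)\cdot f(w))_{v'}\quad\text{for all }z,w\in\partial X.\]
This relation involves no choices, and a vertex is easily seen to have at most one match (Lemma~\ref{determined}). To find matches, we work with a whole \emph{straight line} at a time. The endpoints of such lines are recognised by a four-point inequality, so $f$ associates to each straight line of $X$ a straight line of $Y$. The main observation is that these two lines match vertex by vertex (Proposition~\ref{matching}). Every edge lies on a straight line, so matching is an isomorphism. Every hyperplane is crossed by a straight line, and this will show that the isomorphism induces $f$.

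Several ingredients have earlier sources. Straight lines and their four-point characterisation are due to \cite{BFI} (Lemma~4.11 there; we use the numbering of the arXiv version). So is the device of comparing two triples of sums through a vanishing entry (Lemmas~4.6 and~4.7 there; see also \cite{BF1}). We prove what we need of these from scratch. In $\CA$ spaces, encoding a point by its Gromov products amounts to considering Bourdon's visual metrics \cite{Bourdon95}. Biswas \cite{Biswas} studies M\"obius maps through these metrics and through the induced correspondence between geodesic lines, and our argument is a cubical counterpart of that point of view.

\medskip
One further point requires attention. The cross ratio is only partially defined, so it is not automatic that $f^{-1}$ preserves it when $f$ does. This is asserted without proof at the end of Section~3 in \cite{BFI}, and it is used in the argument there. It can fail in the presence of extremal vertices (Remark~\ref{strip}). We prove it under the hypotheses of the Main Theorem in Section~\ref{inverse section}. A reader who includes it in the definition of a cross-ratio preserving bijection can stop after Section~\ref{iso section}.

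\section{Preliminaries.}\label{prelim section}

\subsection{$\CAT$ cube complexes.}

We identify a $\CAT$ cube complex $X$ with its vertex set, and all paths are edge paths. Each hyperplane divides $X$ into two \emph{halfspaces} $\h$ and $\h^*$, its sides. Two hyperplanes are \emph{transverse} if each side of one meets each side of the other. We take for granted only the following standard facts; see \cite{Sageev,Roller,Chepoi,HW}.
\begin{enumerate}
\item[(F1)] A path is a geodesic if and only if it crosses no hyperplane twice. Distinct edges at a vertex cross distinct hyperplanes, and they span a square if and only if these hyperplanes are transverse.
\item[(F2)] A shortest path from a vertex $v$ to a halfspace $\h$ only crosses hyperplanes that separate $v$ from all of $\h$.
\item[(F3)] An isomorphism between the $1$--skeleta of two $\CAT$ cube complexes extends uniquely to a cubical isomorphism.
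\end{enumerate}

A point of the \emph{Roller compactification} $\overline X$ is a choice of one side of every hyperplane, such that any two chosen sides intersect. We write $z\in\h$ if $z$ chooses $\h$; inclusions between halfspaces then remain valid in $\overline X$. A vertex chooses the sides that contain it, and the \emph{Roller boundary} is $\partial X=\overline X\setminus X$. A geodesic ray $r$ has an \emph{endpoint} $r^+\in\partial X$, which chooses the sides in which $r$ eventually stays. A cubical isomorphism $F$ induces a bijection $\overline F$ of Roller compactifications.

For $v\in X$ and $z,w\in\partial X$, let $\W(v|z,w)$ be the set of hyperplanes that separate $v$ from both $z$ and $w$. The \emph{Gromov product} is
\[(z\cdot w)_v=\#\W(v|z,w)\in\N\cup\{+\infty\}.\]
An edge leaving $v$ \emph{points to} $z$ if its hyperplane separates $v$ from $z$. We denote the set of these edges by $D_v(z)$.

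\begin{lem}\label{directions}
Let $v\in X$ and $z,w\in\partial X$.
\begin{enumerate}
\item Any two distinct edges in $D_v(z)$ span a square.
\item Each hyperplane in $\W(v|z,w)$ is crossed by a path from $v$ all of whose edges point to $z$ and $w$. In particular, $D_v(z)\neq\emptyset$, and $(z\cdot w)_v>0$ if and only if $D_v(z)\cap D_v(w)\neq\emptyset$.
\item Moving $v$ across an edge $e$ adds $1-\chi(z)-\chi(w)$ to $(z\cdot w)_v$, where $\chi(z)=1$ if $e\in D_v(z)$ and $\chi(z)=0$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
In part~(1), the endpoints of the two edges occupy three of the four intersections of sides, and the fourth is nonempty because $z$ chooses both sides involved. Thus (F1) applies. For part~(2), apply (F2) to the side containing $z$ and $w$. Part~(3) holds because only the hyperplane of $e$ can enter or leave $\W(v|z,w)$.
\end{proof}

By part~(3), finiteness of $(z\cdot w)_v$ does not depend on $v$. We write $z\perp w$ if this product is finite, and $z\sim w$ if it is infinite. The relation $\sim$ need not be transitive.

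\subsection{Extremal vertices and straight lines.}

\begin{defn}\label{extremal}
A vertex $v$ is \emph{extremal} if some edge at $v$ spans a square with each of the other edges at $v$. A path is \emph{straight} if consecutive edges are always distinct and never span a square.
\end{defn}

From now on, {\bf $X$ and $Y$ have no extremal vertices and are not isomorphic to $\R$}. In particular, every edge and every straight ray can be prolonged, one edge at a time, to a bi-infinite straight path $\g\colon\Z\to X$. We call $\g$ a \emph{straight line}.

Let $\h_n$ be the halfspace that contains $\g(n)$ but not $\g(n-1)$. The vertices $\g(n-1)$, $\g(n)$ and $\g(n+1)$ lie in $\h_n^*\cap\h_{n+1}^*$, $\h_n\cap\h_{n+1}^*$ and $\h_n\cap\h_{n+1}$, respectively. By (F1) the fourth intersection is empty, that is, $\h_{n+1}\subsetneq\h_n$. Hence $\g$ is a geodesic and no two of its hyperplanes are transverse. We denote its endpoints by $\g^-$ and $\g^+$, and boundary points arising in this way are called \emph{straight}.

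By Lemma~\ref{directions}(1), only one edge at $\g(n)$ points to $\g^+$. So, for every edge $e$ leaving a vertex $v$, we can choose a straight point $p_e$ with $D_v(p_e)=\{e\}$. By Lemma~\ref{directions}(2), every $z\in\partial X$ then satisfies
\begin{equation}\label{probe}
(p_e\cdot z)_v>0\iff e\in D_v(z).
\end{equation}
In particular, $(p_{e_1}\cdot p_{e_2})_v=0$ for distinct edges $e_1,e_2$ at $v$.

The \emph{height} of $z\in\overline X$ along $\g$ is
\[t_\g(z)=\sup\{n\mid z\in\h_n\}\in\Z\cup\{\pm\infty\}.\]
Thus $z\in\h_n$ exactly when $n\leq t_\g(z)$. Writing $s_+=\max\{s,0\}$ and counting hyperplanes, we obtain, for $z\in\partial X$,
\begin{equation}\label{height}
(\g^-\cdot z)_{\g(n)}=(n-t_\g(z))_+,\qquad(\g^+\cdot z)_{\g(n)}=(t_\g(z)-n)_+.
\end{equation}

\begin{lem}\label{finite height}
Along every straight line $\g$, some point $p\in\partial X$ has finite height.
\end{lem}
\begin{proof}
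As $X$ is connected and is not a line, some vertex $\g(n)$ has an edge $e$ outside $\g$. This edge points to neither $\g^-$ nor $\g^+$, so $t_\g(p_e)=n$ by \eqref{probe} and~\eqref{height}.
\end{proof}

\begin{lem}\label{determined}
If $u,v\in X$ satisfy $(z\cdot w)_u=(z\cdot w)_v$ for all $z,w\in\partial X$, then $u=v$.
\end{lem}
\begin{proof}
We may assume that $X$ is not a single point. Take a straight line $\g$ with $\g(0)=v$ and set $n=t_\g(u)$, which is finite as $u$ is a vertex. No hyperplane crossed by $\g$ separates $u$ from $\g(n)$. No other hyperplane does either, since it would contribute to $(\g^-\cdot\g^+)_u=(\g^-\cdot\g^+)_v=0$. Hence $u=\g(n)$. If $p\in\partial X$ has finite height, then $(\g^+\cdot p)-(\g^-\cdot p)$ equals $t_\g(p)-n$ at $u$ and $t_\g(p)$ at $v$. So $n=0$.
\end{proof}

\section{Cross ratios and straight lines.}\label{cr section}

To $x,y,z,w\in\partial X$ and a base vertex $v$ we associate the three \emph{sums}
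\begin{align*}
A&=(x\cdot y)_v+(z\cdot w)_v,\\
B&=(x\cdot z)_v+(y\cdot w)_v,\\
C&=(x\cdot w)_v+(y\cdot z)_v.
\end{align*}
By Lemma~\ref{directions}(3), a change of base vertex adds the same integer to all three. The following notions are therefore independent of $v$.

\begin{defn}[\cite{BFI}]\label{moebius}
The $4$--tuple $(x,y,z,w)$ is \emph{admissible} if at least two of its sums are finite. Its \emph{cross ratio} is then $\Cr(x,y,z,w)=B-C\in\Z\cup\{\pm\infty\}$. A map $f\colon\partial X\to\partial Y$ \emph{preserves the cross ratio}, or is \emph{M\"obius}, if it takes each admissible $4$--tuple to an admissible $4$--tuple with the same cross ratio.
\end{defn}

Given a M\"obius map $f$, we abbreviate $f(z)$ to $z'$. We write $A',B',C'$ for the sums of $(x',y',z',w')$ at a base vertex of $Y$. Since $(z,z,w,w)$ is admissible exactly when $z\perp w$, we have
\begin{equation}\label{finite}
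z\perp w\implies z'\perp w'.
\end{equation}
Call a pair $(z,w)$ \emph{defective} if the converse fails for it, that is, if $z\sim w$ and $z'\perp w'$. If $f$ is bijective, then $f^{-1}$ is M\"obius precisely when there are no defective pairs.

\begin{lem}\label{shift}
Suppose that $(x,y,z,w)$ is admissible or contains no defective pair. Then, for any base vertices, there is $k\in\Z$ such that
\[(A',B',C')=(A+k,B+k,C+k).\]
\end{lem}
\begin{proof}
In the admissible case, the differences $B-C$, $A-B$ and $C-A$ are the cross ratios of $(x,y,z,w)$, $(y,z,x,w)$ and $(z,x,y,w)$, so $f$ preserves them. Otherwise at most one sum is finite and, in the absence of defective pairs, the same sums are infinite in $X$ and in $Y$.
\end{proof}

\begin{lem}[cf.\ Lemma~4.11 in \cite{BFI}]\label{criterion}
For $x,y\in\partial X$ with $x\perp y$, the following are equivalent:
\begin{enumerate}
\item $x=\g^-$ and $y=\g^+$ for a straight line $\g$;
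\item the sums of $(x,y,z,w)$ satisfy $A\geq\min\{B,C\}$ for all $z,w\in\partial X$;
\item this inequality holds for all straight $z,w\in\partial X$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume~(1) and use the base vertex $\g(0)$. Exchanging $z$ and $w$ exchanges $B$ and $C$, so we may suppose that $t_\g(w)\leq t_\g(z)$. By~\eqref{height}, $B$ is the number of integers $n$ with $t_\g(z)<n\leq 0$ or $0<n\leq t_\g(w)$. For each of these, the hyperplane bounding $\h_n$ separates $\g(0)$ from both $z$ and $w$. Hence $A\geq B$. This proves~(2), and (2) clearly implies~(3).

Assume~(3) and let $I$ be the set of vertices $v$ with $(x\cdot y)_v=0$. By parts~(2) and~(3) of Lemma~\ref{directions}, a finite positive Gromov product can be decreased by moving the base vertex, so $I\neq\emptyset$. If two distinct edges $e_1,e_2$ at $v\in I$ pointed to $y$, then by~\eqref{probe} the tuple $(x,y,p_{e_1},p_{e_2})$ would have $A=0$ and $B,C\geq 1$ at $v$. So exactly one edge at each $v\in I$ points to $y$, and likewise exactly one points to $x$.

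These edges lead to vertices of $I$, by Lemma~\ref{directions}(3). Following them in both directions from a vertex $\g(0)\in I$, we obtain a bi-infinite path $\g$ whose edges point forwards to $y$ and backwards to $x$. It is straight: if its two edges at $\g(n)$ spanned a square, both edges of that square at $\g(n-1)$ would point to $y$. A path from $\g(0)$ whose edges all point to $y$ must follow $\g$. By Lemma~\ref{directions}(2), the hyperplanes separating $\g(0)$ from $y$ are therefore exactly those crossed by the positive half of $\g$. Thus $\g^+=y$ and, similarly, $\g^-=x$.
\end{proof}

\section{From M\"obius bijections to isomorphisms.}\label{iso section}

Let $f\colon\partial X\to\partial Y$ be a M\"obius bijection. In this section we use that $f^{-1}$ is M\"obius as well. This is Proposition~\ref{inverse} below, whose proof relies only on Sections~\ref{prelim section} and~\ref{cr section}. Thus there are no defective pairs, and Lemma~\ref{shift} applies to every $4$--tuple.

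\subsection{Matching vertices.}

Recall that $v\in X$ and $v'\in Y$ \emph{match} if $(z\cdot w)_v=(z'\cdot w')_{v'}$ for all $z,w\in\partial X$.

\begin{prop}\label{matching}
For every straight line $\g$ in $X$, there is a straight line $\g'$ in $Y$ such that:
\begin{enumerate}
\item $t_{\g'}(z')=t_\g(z)$ for all $z\in\partial X$;
\item $\g(n)$ matches $\g'(n)$ for all $n\in\Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $x=\g^-$ and $y=\g^+$. We have $x'\perp y'$ and, since $f$ is onto, Lemma~\ref{shift} carries condition~(2) of Lemma~\ref{criterion} from $(x,y)$ to $(x',y')$. So there is a straight line $\g'$ from $x'$ to $y'$. Take $p\in\partial X$ of finite height along $\g$. By \eqref{height} and~\eqref{finite}, $p'$ has finite height along $\g'$. The statement is unaffected by a shift in the parameter of $\g$, so we may parametrise the two lines so that $t_\g(p)=t_{\g'}(p')=0$.

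For $z\in\partial X$, consider $(x,y,z,p)$ at $\g(0)$ and its image at $\g'(0)$. By~\eqref{height},
\[(B,C)=\big((-t_\g(z))_+,\,t_\g(z)_+\big),\qquad(B',C')=\big((-t_{\g'}(z'))_+,\,t_{\g'}(z')_+\big).\]
Both pairs have minimum $0$, so $k=0$ in Lemma~\ref{shift}. This proves~(1).

For $z,w\in\partial X$, now consider $(x,y,z,w)$ at $\g(n)$ and its image at $\g'(n)$. Here $A=(z\cdot w)_{\g(n)}$ and $A'=(z'\cdot w')_{\g'(n)}$, while $B=B'$ and $C=C'$ by part~(1) and~\eqref{height}. If $B$ or $C$ is finite, then $k=0$ in Lemma~\ref{shift} and $A=A'$. If both are infinite, then so are $A$ and $A'$, by Lemma~\ref{criterion}. This proves~(2).
\end{proof}

\subsection{The isomorphism and its boundary map.}

\begin{proof}[Proof of the Main Theorem]
If the boundaries are empty, then $X$ and $Y$ are single points. Otherwise, every vertex and every edge of $X$ or $Y$ lies on a straight line. By Proposition~\ref{matching}, applied to $f$ and to $f^{-1}$, every vertex of either complex has a match in the other. The match is unique by Lemma~\ref{determined}. Matching is therefore a bijection $F\colon X\to Y$. It satisfies $F(\g(n))=\g'(n)$ for every straight line $\g$, so it takes edges to edges, and by symmetry so does $F^{-1}$. By (F3), it is a cubical isomorphism.

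For every $z\in\partial X$ and every straight line $\g$ in $X$, we have
\[t_{\g'}(\overline F(z))=t_\g(z)=t_{\g'}(f(z)).\]
So no hyperplane crossed by $\g'=F\circ\g$ separates $\overline F(z)$ from $f(z)$. Every hyperplane of $Y$ is crossed by such a line, hence $\overline F(z)=f(z)$.

Finally, cubical isomorphisms preserve Gromov products. One that induces $f$ must therefore send each vertex to its match, and so it equals $F$.
\end{proof}

\section{The inverse of a M\"obius bijection.}\label{inverse section}

It remains to exclude defective pairs. We begin by noting that $\sim$ is transitive through straight points (cf.\ Lemma~4.13 in \cite{BFI}):
\begin{equation}\label{transitive}
\text{if $u$ is straight and $z\sim u\sim w$, then $z\sim w$.}
\end{equation}
Indeed, if $u=\g^+$, then $z$ and $w$ have height $+\infty$ by~\eqref{height}, so both lie in every $\h_n$.

Say that $a,b\in\partial X$ \emph{frame} the pair $(z,w)$ if $a\perp b$ and each of $a,b$ has finite Gromov product with each of $z,w$. A framed pair is never defective. Indeed, $(z,w,a,b)$ is then admissible, and $z\sim w$ gives $A=+\infty$. So $A'=+\infty$ by Lemma~\ref{shift}, and $a'\perp b'$ forces $z'\sim w'$.

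Not every pair is framed, as two corners of $\partial\R^2$ show. The next lemma deals with such pairs.

\begin{lem}\label{unframed}
If $z\sim w$ and $(z,w)$ is not framed, then there are straight points $a,u\in\partial X$ with $a\sim z\sim u\sim w$ and $a\perp u$.
\end{lem}
\begin{proof}
We use the following observation twice.
\begin{enumerate}
\item[$(*)$] Let $x,y\in\partial X$, possibly equal. Suppose that two edges $e_0,e_1$ at a vertex $v$ span a square, that $e_0$ points to both $x$ and $y$, and that $e_1$ points to neither. Then $(x,y)$ is framed by two straight points.
\end{enumerate}
To see this, use that $v$ is not extremal to pick an edge $e_2\neq e_0$ at $v$ spanning no square with $e_0$. Then $e_2\neq e_1$, and $e_2$ points to neither $x$ nor $y$ by Lemma~\ref{directions}(1). By~\eqref{probe}, the points $p_{e_1}$ and $p_{e_2}$ frame $(x,y)$.

Since $z\sim w$, every vertex has an edge pointing to both $z$ and $w$. Following such edges produces a ray, which is straight because otherwise $(*)$ would frame $(z,w)$. Its endpoint $u$ is straight and satisfies $z\sim u\sim w$.

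Next, the pair $(w,w)$ is framed by two straight points $a,b$. If $X$ contains a square, apply $(*)$ at a corner where exactly one edge of the square points to $w$. If not, $X$ is a tree with a vertex of degree at least $3$. Two edges $e_1,e_2$ at that vertex do not point to $w$, and we take $p_{e_1}$ and $p_{e_2}$.

As $a$ and $b$ do not frame $(z,w)$, one of them, say $a$, satisfies $a\sim z$. Finally $a\perp u$, since $a\sim u\sim w$ would give $a\sim w$ by~\eqref{transitive}.
\end{proof}

\begin{prop}\label{inverse}
A M\"obius bijection $f\colon\partial X\to\partial Y$ has no defective pairs. Equivalently, $f^{-1}$ is M\"obius.
\end{prop}
\begin{proof}
Suppose that $(z,w)$ is defective. It is not framed, so Lemma~\ref{unframed} provides straight points $a,u$ with $a\sim z\sim u\sim w$ and $a\perp u$. By~\eqref{transitive}, $z$ is not straight. This applies to either member of any defective pair, so \emph{no defective pair contains a straight point}. Consequently,
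\[a'\sim z'\sim u'\sim w',\qquad\text{while}\qquad a'\perp u'\quad\text{and}\quad z'\perp w'.\]
By~\eqref{transitive} in $Y$, neither $z'$ nor $u'$ is straight. The statement about $z'$ shows that \emph{no defective pair contains a point with straight image}.

Now write $u=\g^+$ for a straight line $\g$ and set $x=\g^-$. Let $p',q'\in\partial Y$ be any straight points, with preimages $p,q$. By the two statements in italics, $(x,u,p,q)$ contains no defective pair. Lemma~\ref{shift} therefore carries the inequality $A\geq\min\{B,C\}$ from this tuple to $(x',u',p',q')$. Since $x'\perp u'$, Lemma~\ref{criterion} shows that $u'$ is straight, a contradiction.
\end{proof}

\begin{rmk}\label{strip}
The proposition fails if extremal vertices are allowed. The half-strip $[0,+\infty)\times[0,1]$ has two boundary points and no admissible $4$--tuples of boundary points. A bijection from its boundary to $\partial\R$ is thus vacuously M\"obius. The inverse is not, since $(-\infty,-\infty,+\infty,+\infty)$ is admissible in $\partial\R$.
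\end{rmk}

\end{document}
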